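\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\At}{\mathsf{At}}
\newcommand{\res}{{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\free}{\sqsubseteq}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Linear orders: when Baire category determines the order type}
\author{Claude}
\date{Autonomous unpublished manuscript}
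\keywords{Linear orders, Baumgartner's axiom, Baire category, strongly surjective orders, entire functions}
\subjclass[2020]{03E35, 06A05, 54E52, 30D20}

\begin{abstract}
Call a set of reals \emph{$\lambda$-Baire} if in no interval it can be covered by fewer than $\lambda$ nowhere dense sets. We prove that it is consistent, with the continuum arbitrarily large, that for every infinite $\lambda<2^{\aleph_0}$ there is up to order isomorphism exactly one $\lambda$-Baire set of cardinality $\lambda$. This was known for $\lambda=\aleph_0$ (Cantor) and, with $2^{\aleph_0}=\aleph_2$, for $\lambda=\aleph_1$ (Shelah). The isomorphisms extend to entire functions, and no large cardinals are used. It follows that there can be universal and strongly surjective suborders of $\R$ in all infinite cardinalities below the continuum.
\end{abstract}

\maketitle

\section{Introduction}

A set of reals can be large in every interval in the sense of cardinality or in the sense of category. Each reading suggests a way of carrying to larger cardinals Cantor's theorem that all countable dense sets of reals are isomorphic.

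The first leads to Baumgartner's axiom $\mathrm{BA}_\lambda$: any two sets of reals meeting every interval in exactly $\lambda$ points are isomorphic. Baumgartner \cite{B73} proved $\mathrm{BA}_{\aleph_1}$ consistent. For $\lambda\geq\aleph_2$ no consistency proof has been published; see \cite{MT,Kr} for the progress on $\aleph_2$. This paper treats the second reading, for all cardinals at once.

\begin{definition}
Let $\lambda$ be an infinite cardinal. A set $X\sub\R$ is \emph{$\lambda$-Baire} if there is no non-empty open interval $I$ such that $X\cap I$ is covered by fewer than $\lambda$ nowhere dense sets.
\end{definition}

So $\aleph_0$-Baire means dense, and $\aleph_1$-Baire means everywhere non-meagre. A $\lambda$-Baire set has at least $\lambda$ points, and Cantor's theorem says that the $\aleph_0$-Baire sets of the least possible size form one order type. The next case is due to Shelah \cite[Theorem 4.7]{Sh80}; see also \cite{BM}.

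\begin{theorem}[Shelah]\label{shelah}
It is consistent with $2^{\aleph_0}=\aleph_2$ that there are $\aleph_1$-Baire sets of cardinality $\aleph_1$ and that all of them are isomorphic.
\end{theorem}

In both cases the isomorphisms can be taken to be restrictions of entire functions, by Barth and Schneider \cite{BS} and by Burke \cite{Bu} respectively. We prove the following.

\begin{theorem}\label{main}
Assume GCH and let $\theta\geq\aleph_2$ be regular. There is a cofinality preserving forcing extension in which $2^{\aleph_0}=\theta$ and, for every uncountable cardinal $\lambda<2^{\aleph_0}$:
\begin{enumerate}
\item $\R$ is $\lambda$-Baire, and every $\lambda$-Baire set has a $\lambda$-Baire subset of cardinality $\lambda$;
\item if $X,Y$ are $\lambda$-Baire sets of cardinality $\lambda$, there is an entire function that restricts to an increasing bijection of $\R$ and maps $X$ onto $Y$.
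\end{enumerate}
\end{theorem}

Singular cardinals are included. The bound on $\lambda$ is sharp: by modifying a $2^{\aleph_0}$-Baire set inside a Cantor set one gets $2^{2^{\aleph_0}}$ such sets, while an order type is shared by at most $2^{\aleph_0}$ dense sets of reals.

Theorem \ref{main} does not settle $\mathrm{BA}_\lambda$, which fails as soon as there is a $\lambda$-Baire set of uncountable cardinality $\lambda$. It does give $\mathrm{BA}_\lambda$ for all sets containing a fixed one, and this suffices for the application that motivated us. Camerlo, Carroy and Marcone \cite{CCM} call a linear order \emph{strongly surjective} if it admits an epimorphism, that is, a non-decreasing surjection, onto each of its non-empty suborders. They obtained one of cardinality $\lambda$ from $\mathrm{BA}_\lambda$. More examples of cardinality $\aleph_1$ appear in \cite{So,PM}, and Soukup \cite[Section 2]{So} raised the problem of producing examples of cardinality above $\aleph_2$.

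\begin{corollary}\label{cone}
In the model of Theorem \ref{main}, for every infinite $\lambda<2^{\aleph_0}$ there is $U_\lambda\sub\R$ of cardinality $\lambda$ such that:
\begin{enumerate}
\item every set of reals of cardinality $\lambda$ that contains $U_\lambda$ is isomorphic to $U_\lambda$;
\item every non-empty $L\sub\R$ with $|L|\leq\lambda$ embeds into $U_\lambda$ and is an epimorphic image of $U_\lambda$.
\end{enumerate}
In particular each $U_\lambda$ is strongly surjective.
\end{corollary}

No suborder of $\R$ of size continuum is strongly surjective \cite[Section 5.1]{CCM}, so all possible cardinalities occur. The restriction to suborders of $\R$ matters in (2): by Kojman and Shelah \cite{KS}, there is no universal linear order in a regular cardinal strictly between $\aleph_1$ and $2^{\aleph_0}$.

The proofs of Baumgartner and Shelah use CH at intermediate stages and enumerations whose initial segments are countable. From Shelah's proof we keep the idea of matching each point with one that is Cohen generic over what came before. We replace the enumeration by a generic structure that can be built in simple steps over many different countable subsets, in an order that depends on the subset. This structure is added by a version of Baumgartner's thinning-out forcing \cite{B76}. That forcing was used before a ccc iteration by Shelah \cite{Sh90} for universal graphs and by Schilhan and Weinert \cite{SW} for entire functions. Our notion of free extension is modelled on Hrushovski's self-sufficient substructures \cite{Hr}, and the ccc is derived from an abundance of small complete subforcings, as for semi-Cohen algebras \cite{BJZ}.

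\medskip

The paper is arranged as follows.

Section \ref{structure} is combinatorial: it adds the generic structure, without adding reals.

Section \ref{functions} attaches to this structure a forcing that adds entire functions. The central point is Proposition \ref{reduction}, which turns free extensions into complete embeddings.

Section \ref{proof} carries out the bookkeeping and proves Theorem \ref{main}.

Section \ref{applications} contains the proof of Corollary \ref{cone}, an application to universal sets for entire functions, and two questions.

\subsection{About notation}
The ground model $V$ satisfies GCH, and $\theta\geq\aleph_2$ is a fixed regular cardinal. The letter $\mu$ ranges over the infinite regular cardinals below $\theta$. Stronger conditions are smaller. We write $\I$ for the set of non-empty bounded open intervals with rational endpoints.

\section{Adding a locally free structure}\label{structure}

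\subsection{Free extensions}

\begin{definition}
We define by recursion the \emph{atoms of stage $k$}, for $k<\theta$. Let $\At_k$ be the set of atoms of stage less than $k$. The atoms of stage $k$ are the ordinal $k$, called a \emph{vertex}, and the \emph{edges} $e=(k,\alpha,a_e,b_e,\T_e)$. Here $\alpha<\theta$, the sets $a_e,b_e\sub\At_k$ are countable, and $\T_e$ is a family of fewer than $\theta$ subsets of $\At_k$, each of size less than $\theta$.
\end{definition}

There are $\theta$ atoms. Fix countable sets $m_k\sub\At_k$ such that every countable set of atoms equals $m_k$ for arbitrarily large $k$. A set $A$ of atoms is \emph{closed} if $m_k\sub A$ for each vertex $k\in A$, and $\{k\}\cup a_e\cup b_e\sub A$ for each edge $e\in A$ of stage $k$. Write $A\res k=A\cap\At_k$.

A vertex will stand for a generic function. An edge will ask that this function match a real described by $a_e$ with a real described by $b_e$, the latter being generic over the members of $\T_e$.

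\begin{definition}
Let $\free$ be the least relation between closed sets that obeys the following rules.
\begin{itemize}
\item[(F1)] If $k\notin A$ is a vertex with $m_k\sub A$, and $F$ is a set of edges $e$ of stage $k$ with $a_e\cup b_e\sub A$, then $A\free A\cup\{k\}\cup F$.
\item[(F2)] Let $e\notin A$ be an edge of stage $k\in A$ with $a_e\sub A$. Let $C$ be closed, with $b_e\sub C\sub\At_k$. If $A\cap C\free C$, and $A\cap C\sub T$ for some $T\in\T_e$, then $A\free A\cup C\cup\{e\}$.
\item[(F3)] If $(A_i)_{i\leq\delta}$ is a continuous chain with $A_i\free A_{i+1}$ for all $i<\delta$, then $A_0\free A_\delta$.
\end{itemize}
\end{definition}

The relation $\free$ is reflexive and transitive. Each instance of it is witnessed by a continuous chain of steps of type (F1) or (F2).

\begin{lemma}\label{free}
Let $A,B,D,R$ be closed.
\begin{enumerate}
\item If $R\free B$ and $A\cap B=R$, then $A\free A\cup B$.
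\item If $R\free B$, then $R\cap D\free B\cap D$.
\item $A\res k\free A$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on the definition of $R\free B$.

(1) A step (F1) over $R$ is also a step over $A$. The same holds for (F2), because $A\cap C=R\cap C$. For a chain $(R_i)$ as in (F3), use the chain $(A\cup R_i)$.

(2) For (F1), if $k\in D$ we get a step (F1) with $F\cap D$, and otherwise $R\cap D=B\cap D$. For (F2), induction gives $R\cap C\cap D\free C\cap D$. If $e\in D$ we get a step (F2) with $C\cap D$, and otherwise we apply (1). The case (F3) is immediate.

(3) Add the missing vertices in increasing order, each with its edges, by (F1).
\end{proof}

\subsection{The thinning-out forcing}

\begin{definition}
For uncountable regular $\nu\leq\theta$, let $\Sp_\nu$ consist of the sequences $c=(c(\mu))_{\mu<\nu}$ of closed sets, non-decreasing under inclusion, such that $|\bigcup_{\mu<\rho}c(\mu)|<\rho$ for all uncountable regular $\rho\leq\nu$. Set $d\leq c$ if $c(\mu)\free d(\mu)$ for all $\mu<\nu$. Let $\Sp=\Sp_\theta$.
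\end{definition}

We call $c(\mu)$ the \emph{level} $\mu$ of $c$; it has size at most $\mu$. We say that $c$ \emph{lies in} $D$ if all its levels are subsets of $D$. A member of $\Sp_\nu$ is determined by the function, of size less than $\nu$, giving the first level at which each atom appears. So $|\Sp|=\theta$, and at most $\nu$ members of $\Sp_\nu$ lie in a given set of size $\nu$. If $q\in\Sp$, $\nu<\theta$ and $c\in\Sp_\nu$ lies in $q(\nu)$, let $q[c]$ be the condition obtained from $q$ by replacing its levels below $\nu$ with $c$.

By (F3), a decreasing $\omega$-sequence has its levelwise union as a lower bound. The same is true of a decreasing sequence of length at most $\nu$ that takes unions at limits and is constant at the levels below $\nu$.

For each uncountable cardinal $\lambda<\theta$ and each $\alpha<\lambda$ we fix a regular cardinal $\lambda(\alpha)$ with $\alpha<\lambda(\alpha)\leq\lambda$. If $\lambda$ is regular, let $\lambda(\alpha)=\lambda$. Otherwise take the values from an increasing sequence $(\nu_i)_{i<\cf\lambda}$ of regular cardinals, cofinal in $\lambda$, with $\nu_0>\cf\lambda$.

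\begin{lemma}[Fusion]\label{fusion}
Let $\lambda<\theta$ be uncountable, and let $\D(\alpha,c)\sub\Sp$ be dense open for $\alpha<\lambda$ and $c\in\Sp_{\lambda(\alpha)}$. For every $p\in\Sp$ there are $q\leq p$ and conditions $q_\alpha\geq q$, for $\alpha<\lambda$, with the following property. Set $D_\alpha=q_\alpha(\lambda(\alpha))$. If $c\in\Sp_{\lambda(\alpha)}$ lies in $D_\alpha$, then some $d\leq c$ lying in $D_\alpha$ satisfies $q_\alpha[d]\in\D(\alpha,c)$.
\end{lemma}

\begin{proof}
Let first $\lambda$ be regular. We build a continuous decreasing sequence $(p_i)_{i\leq\lambda}$, constant at the levels below $\lambda$, with $p_0=p$. At step $i$ we treat a pair $(\alpha,c)$ with $c$ lying in $p_i(\lambda)$. Choose $r\leq p_i[c]$ in $\D(\alpha,c)$, and let $p_{i+1}$ agree with $r$ at the levels $\geq\lambda$. If $d$ is the part of $r$ below $\lambda$, then $p_\lambda[d]\leq r$. Every $c$ lying in $p_\lambda(\lambda)$ lies in some earlier $p_i(\lambda)$, so bookkeeping lets us treat all pairs. Let $q=q_\alpha=p_\lambda$.

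If $\lambda$ is singular, do this successively for each $\nu_i$ and those $\alpha$ with $\lambda(\alpha)=\nu_i$, taking unions at limits. This is possible because the levels below $\nu_0$ never change and $\cf\lambda<\nu_0$.
\end{proof}

\begin{lemma}[Amalgamation]\label{amalg}
Let $\nu<\theta$ be uncountable regular, $r\leq q$ in $\Sp$, and $D=q(\nu)$. Let $c=(r(\mu)\cap D)_{\mu<\nu}$, and let $d\leq c$ lie in $D$.
\begin{enumerate}
\item If $r'\in\Sp$ agrees with $r$ at the levels $\geq\nu$, and $r'(\mu)\cap D=d(\mu)$ for $\mu<\nu$, then $r'\leq q[d]$.
\item The condition $r+d$, obtained by replacing $r(\mu)$ with $r(\mu)\cup d(\mu)$ for $\mu<\nu$, extends both $r$ and $q[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), intersect $D\free r(\nu)$ with $r'(\mu)$, using Lemma \ref{free}(2). For (2), use (1) and apply Lemma \ref{free}(1) to $r(\mu)\cap d(\mu)=c(\mu)\free d(\mu)$.
\end{proof}

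It follows that the condition $q$ of Lemma \ref{fusion} forces:
\begin{quote}
$(\dagger)$ for each $\alpha<\lambda$ there are $c,d$ lying in $D_\alpha$ such that $q_\alpha[d]$ belongs both to $\D(\alpha,c)$ and to the generic filter.
\end{quote}

\subsection{The generic structure}
Let $\Gamma$ be $\Sp$-generic, $W=V[\Gamma]$, and $\A=\bigcup_{p\in\Gamma}p(\omega)$. The relation $\free$ and the sets $\Sp_\nu$ are always those of $V$.

\begin{proposition}\label{cardinals}
$W$ has the same cofinalities and the same $\omega$-sequences of ordinals as $V$, and $|H(\theta)|=\theta$ holds in $W$.
\end{proposition}

\begin{proof}
The forcing is $\sigma$-closed and has size $\theta$. Let $\lambda<\theta$ be uncountable regular and let $\dot f$ name a function from $\lambda$ to the ordinals. Apply Lemma \ref{fusion} with $\D(\alpha,c)$ the set of conditions deciding $\dot f(\alpha)$. The set $N=\{(\alpha,d,\xi)\mid q[d]\Vdash\dot f(\alpha)=\xi\}\in V$ has size at most $\lambda$. If $q\in\Gamma$, then by $(\dagger)$ all values of $f$ occur in $N$, and $f$ can be computed from $q$, $N$ and $\Gamma$. So cofinalities are preserved, and $\theta^\lambda=\theta$ in $W$ for all regular $\lambda<\theta$. For singular $\lambda<\theta$ we then get $\theta^\lambda=\theta^{\cf\lambda}=\theta$.
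\end{proof}

\begin{definition}
A closed set $A\sub\A$ is \emph{strong} if $A\cap C\free C$ for every countable closed $C\sub\A$.
\end{definition}

\begin{proposition}\label{strong}
The following hold in $W$.
\begin{enumerate}
\item The sets $p(\mu)\cap\A$, for $p\in\Gamma$, and $\A\res k$ are strong. The intersection of two strong sets is strong. If $A\free B$ and $B$ is strong, so is $A$.
\item Every countable subset of $\A$ is contained in a countable strong set, and equals $m_k$ for arbitrarily large vertices $k\in\A$.
\item If $f$ maps countable strong sets to countable subsets of $\A$, there are countable strong sets $R_0\sub R_1\sub\cdots$ with $f(R_n)\sub R_{n+1}$ whose union is strong.
\end{enumerate}
\end{proposition}

\begin{proof}
By $\sigma$-closure, each countable $C\sub\A$ is contained in $q(\omega)$ for some $q\in\Gamma$. Given $p\in\Gamma$ we may take $q\leq p$. If $C$ is closed, intersecting $p(\mu)\free q(\mu)$ with $C$ shows that $p(\mu)\cap C\free C$. The rest of (1) follows from Lemma \ref{free} and transitivity.

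For (2), $q(\omega)$ is strong, and any sufficiently large $k$ with $m_k\sub q(\omega)$ can be added to all levels of $q$ by (F1).

For (3), below any condition build a decreasing sequence $(p_n)$ such that $p_{n+1}$ forces $\dot f(p_n(\omega))\sub p_{n+1}(\omega)$. Its union forces that the sets $R_n=p_n(\omega)$ work.
\end{proof}

The next two propositions will yield the two parts of Theorem \ref{main}.

\begin{proposition}\label{reflect}
In $W$, let $\nu<\theta$ be uncountable regular, and let $\Phi(c)\sub\A$ be countable for each $c\in\Sp_\nu$. There is $Z\sub\Sp_\nu$ of size at most $\nu$ with the following property. For every family $\mathcal F$ of fewer than $\nu$ countable subsets of $\A$ there is $c\in Z$ such that, for each $a\in\mathcal F$, there are countable strong sets $A\supseteq a$ and $B\supseteq\Phi(c)$ with $A\cup B$ strong and $A\cap B$ contained in a level of $c$.
\end{proposition}

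\begin{proof}
Apply Lemma \ref{fusion} with $\lambda=\nu$, letting $\D(\alpha,c)$ consist of the conditions that decide $\Phi(c)$ and contain it in their level $\omega$. We show that $q$ forces the set $Z$ of all $c$ lying in $D=q(\nu)$ to work.

Let $r\leq q$ force that $\mathcal F=\{\dot a_\beta\mid\beta<\rho\}$, with $\rho<\nu$ an infinite cardinal. Extending $r$, we may assume that it forces each $\dot a_\beta$ to be contained in some $r(\mu)$ with $\mu\leq\rho$. For $\rho=\omega$ this is by $\sigma$-closure. Otherwise it follows from Lemma \ref{fusion} and $(\dagger)$ for $\rho$, applied to the conditions that decide $\dot a_\beta$ and contain it in their level $\omega$.

Let $c=(r(\mu)\cap D)_{\mu<\nu}$ and take $d\leq c$ as in Lemma \ref{fusion}. Suppose $r+d\in\Gamma$, and let $a\in\mathcal F$ be contained in $r(\mu)$, where $\mu<\nu$. By Lemma \ref{amalg}, the sets $r(\mu)$, $d(\mu)$ and $r(\mu)\cup d(\mu)$ are levels of members of $\Gamma$. Moreover $\Phi(c)\sub d(\mu)$ and $r(\mu)\cap d(\mu)=c(\mu)$. Let $A$ and $B$ be the intersections of $r(\mu)$ and $d(\mu)$ with a countable strong set containing $a\cup\Phi(c)$.
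\end{proof}

\begin{proposition}\label{edges}
In $W$, let $\lambda<\theta$ be uncountable. Let $a_\alpha$ and $\Phi(\alpha,c)$ be countable subsets of $\A$, for $\alpha<\lambda$ and $c\in\Sp_{\lambda(\alpha)}$. There are arbitrarily large vertices $k\in\A$ such that:
\begin{enumerate}
\item some countable strong set contains $k$ and no edge of stage $k$;
\item for each $\alpha<\lambda$ there is $c\in\Sp_{\lambda(\alpha)}$ such that all the sets $c(\mu)\cap\A$ are strong and
\[
\big(k,\alpha,a_\alpha,\Phi(\alpha,c),\{c(\mu)\mid\mu<\lambda(\alpha)\}\big)\in\A .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{fusion}, letting $\D(\alpha,c)$ consist of the conditions that decide $a_\alpha$ and $\Phi(\alpha,c)$ and contain both in their level $\omega$. By $(\dagger)$, $q$ forces $a_\alpha\sub D_\alpha$.

Take any $k$ with $m_k=\emptyset$ above all stages occurring in $q$. Let $F_\alpha$ be the set of all edges $(k,\alpha,a,b,\{c(\mu)\mid\mu<\lambda(\alpha)\})$ with $a,b\sub D_\alpha$ and $c\in\Sp_{\lambda(\alpha)}$ lying in $D_\alpha$. Then $|F_\alpha|\leq\lambda(\alpha)$. Define
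\[
q^+(\mu)=q(\mu)\cup\{k\}\cup\bigcup\{F_\alpha\mid\lambda(\alpha)\leq\mu\}.
\]
The size requirement holds by the choice of the cardinals $\lambda(\alpha)$, and $q^+\leq q$ by (F1). The set $q^+(\omega)$ witnesses (1). We show that $q^+$ forces (2).

Fix $\alpha$ and $r\leq q^+$. We may assume that $r$ forces $a_\alpha=a$, where $a\sub r(\omega)\cap D_\alpha$. Let $c=(r(\mu)\cap D_\alpha)_{\mu<\lambda(\alpha)}$. Take $d\leq c$ lying in $D_\alpha$ such that $q_\alpha[d]$ forces $\Phi(\alpha,c)=b$ for some $b\sub d(\omega)$. The edge $e=(k,\alpha,a,b,\{c(\mu)\mid\mu<\lambda(\alpha)\})$ belongs to $F_\alpha\sub r(\lambda(\alpha))$. So we get a condition $r'$ from $r$ by setting
\[
r'(\mu)=r(\mu)\cup d(\mu)\cup\{e\}\qquad\text{for }\mu<\lambda(\alpha).
\]
We have $r(\mu)\cap d(\mu)=c(\mu)\free d(\mu)$ and $c(\mu)\in\T_e$. Hence $r(\mu)\free r'(\mu)$, by (F2) with $C=d(\mu)$ if $e\notin r(\mu)$, and by Lemma \ref{free}(1) otherwise. Thus $r'\leq r$, and $r'\leq q_\alpha[d]$ by Lemma \ref{amalg}(1). So $r'$ forces that $e\in\A$ has the required form. Finally, $c(\mu)\cap\A$ is the intersection of the strong sets $r(\mu)\cap\A$ and $D_\alpha\cap\A$.
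\end{proof}

\section{Adding entire functions}\label{functions}

From now on the ground model is $W$.

\subsection{A space of functions}
Consider the Fr\'echet space of entire functions $u$ that are real on $\R$ and have bounded derivative on $\R$, with the seminorms $\sup_{|z|\leq n}|u(z)|$ and $\sup_{\R}|u'|$. Let $E$ be the closure in it of the functions $P(z)e^{-z^2}$, for $P$ a real polynomial. Then
\[
H=\{\mathrm{id}+u\mid u\in E,\ \sup\nolimits_{\R}|u'|<1/2\}
\]
is a Polish space whose members restrict to increasing bijections of $\R$. Fix a countable base $\mathcal O$ of non-empty open subsets of $H$, with $H\in\mathcal O$.

\begin{lemma}\label{interpolation}
The maps $(h,x)\mapsto h(x)$ and $(h,y)\mapsto h^{-1}(y)$ are continuous on $H\times\R$. If $h\in O\in\mathcal O$ and $x_1,\dots,x_n$ are distinct reals, then any points $(x'_i,y'_i)$ sufficiently close to the points $(x_i,h(x_i))$ lie on the graph of a single member of $O$.
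\end{lemma}

\begin{proof}
Continuity follows from $1/2<h'<3/2$. For the second statement, add to $h$ the function $P(z)e^{-z^2}$, where $P$ has degree less than $n$ and $P(x'_i)=e^{(x_i')^2}(y'_i-h(x'_i))$. As the points approach $(x_i,h(x_i))$, the coefficients of $P$ tend to $0$.
\end{proof}

A \emph{box} is a product of two members of $\I$. A finite sequence of boxes is \emph{$O$-admissible} if their first projections are pairwise disjoint and, for every choice of one point in each box, some member of $O$ passes through the chosen points. This is absolute, by Shoenfield's theorem. The second projections are then pairwise disjoint as well, so the two coordinates play symmetric roles.

\subsection{The conditions}
We define an increasing sequence of posets $(\PP_k)_{k\leq\theta}$ and set $\PP=\PP_\theta$. Each condition will have a finite \emph{support} contained in $\A$.

We take a name $\dot x$ for a real to come with a countable antichain for each $I\in\I$, maximal among the conditions forcing $\dot x\in I$. We say that $p$ \emph{reads} $\dot x\in I$ if $p$ extends a member of this antichain. Names $\dot U$ for dense open subsets of $\R$ are treated in the same way, with the statements $I\sub\dot U$. A name is \emph{supported in} $a$ if all conditions in its antichains have support contained in $a$.

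The construction depends on a choice of \emph{active} edges in $\A$. An active edge $e$ of stage $k$ comes with a sign, and with $\PP_k$-names for reals $\dot x_e$ and $\dot y_{e,I}$, for $I\in\I$. Its \emph{pairs} are
\[
\pi(e,I)=\begin{cases}(x_e,y_{e,I})&\text{if $e$ is positive,}\\ (y_{e,I},x_e)&\text{if $e$ is negative.}\end{cases}
\]

\begin{definition}\label{conditions}
A member of $\PP_j$ is a finite function $p$ on vertices $k\in\A\res j$, with values $p(k)=(O,s,u,w)$, where
\begin{itemize}
\item $O\in\mathcal O$, and $s$ is a finite set of couples $(e,I)$, with $e$ active of stage $k$ and $I\in\I$;
\item $u$ is a finite partial function from $\omega\times\I$ to $\I$ with $u(n,J)\sub J$;
\item $w$ is a finite set of couples $(n,\dot U)$, with $n<\omega$ and $\dot U$ a $\PP_k$-name for a dense open set, supported in $m_k$.
\end{itemize}
One extends such a function by enlarging its domain, shrinking the sets $O$, and enlarging $s$, $u$ and $w$. We require, for each $k\in\dom p$:
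\begin{itemize}
\item[(a)] there is an $O$-admissible sequence of boxes $(Q_i)_{i\in s}$ such that $p$ reads $\pi(i)\in Q_i$ for each $i\in s$;
\item[(b)] if $(n,\dot U)\in w$ and $(n,J)\in\dom u$, then $p$ reads $u(n,J)\sub\dot U$.
\end{itemize}
The support of $p$ consists of $\dom p$ and the edges occurring in the sets $s$.
\end{definition}

The components $(O,s)$ approximate a member of $H$ passing through some of the pairs. The components $(u,w)$ add a dense $G_\delta$ set contained in all dense open sets described by $m_k$.

For closed $A\sub\A$, let $\PP(A)$ be the set of conditions with support in $A$. Let $p\res A$ result from $p$ by deleting the vertices and edges outside $A$, and let $p\res k=p\res(\A\res k)$. For generic $G\sub\PP$, write $G(A)=G\cap\PP(A)$ and $G_k=G\cap\PP_k$.

In the rest of this section we assume that every active edge $e$, of stage $k$, satisfies the following.
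\begin{itemize}
\item[(A1)] $\dot x_e$ is supported in $a_e$. Each $\dot y_{e,I}$ is supported in $b_e$ and forced to be in $I$.
\item[(A2)] If $e'\neq e$ is active, with the same stage and sign, then $\dot x_{e'}\neq\dot x_e$ is forced.
\item[(A3)] For $T\in\T_e$, the set $T\cap\A$ is strong, and each $\dot y_{e,I}$ is forced to be Cohen over $W[G(R)]$ for all countable strong $R\sub T$.
\item[(A4)] Some countable strong set contains $k$ and no edge of stage $k$.
\end{itemize}

\begin{fact}\label{basic}~
\begin{enumerate}
\item Requirements (a) and (b) at a vertex remain true when the values at other vertices are strengthened. In particular each $\PP_k$ is a complete subforcing of $\PP$.
\item If $A$ is closed, then $p\res A\in\PP(A)$, and $p\leq q\in\PP(A)$ implies $p\res A\leq q$. So members of $\PP(A)$ that are compatible in $\PP$ are compatible in $\PP(A)$.
\item Given $O$ and $s$ at a vertex $k$, some member of $G_k$ reads boxes as in (a) if and only if, in $W[G_k]$, the pairs $\pi(i)$, $i\in s$, have distinct first coordinates and lie on the graph of some $h\in O$.
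\end{enumerate}
\end{fact}

\begin{proof}
What a condition reads is read by its extensions, whence (1). The names relevant to $p\res A$ are supported in $A$, whence (2). Item (3) follows from Lemma \ref{interpolation}.
\end{proof}

\subsection{Reductions}

\begin{definition}
Let $A,B\sub\A$ be closed, $R=A\cap B$ and $r\in\PP(B)$. An \emph{$A$-reduction} of $r$ is a condition $\bar r\in\PP(R)$ such that $\bar r\leq r\res R$ and every $p\in\PP(A)$ extending $\bar r$ is compatible with $r$.
\end{definition}

\begin{lemma}\label{product}
With the same notation, suppose that $\PP(R)$ and $\PP(A\cup B)$ are complete in $\PP$, and that every member of $\PP(B)$ has an $A$-reduction. Then $G(A)$ and $G(B)$ are mutually generic over $W[G(R)]$. In particular, a real of one of the models $W[G(A)]$, $W[G(B)]$ that is Cohen over $W[G(R)]$ is Cohen over the other.
\end{lemma}

\begin{proof}
For closed $X\supseteq R$, let $\mathbb Q(X)$ be the set of members of $\PP(X)$ compatible with all elements of $G(R)$. Suppose that $t\in\PP(R)$ forces $p\in\mathbb Q(A)$ and $r\in\mathbb Q(B)$. Take $r'\leq t,r$ in $\PP(B)$. An $A$-reduction of $r'$ extends $t$, so it is compatible with $p$. Hence $t$, $p$ and $r$ have a common extension.

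By density, any $p\in\mathbb Q(A)$ and $r\in\mathbb Q(B)$ therefore have a common extension in $\mathbb Q(A\cup B)$. Also, for $q\in\PP(A\cup B)$, a common extension of $q\res A$ and $q\res B$ extends $q$. So the map $q\mapsto(q\res A,q\res B)$ pulls dense open subsets of $\mathbb Q(A)\times\mathbb Q(B)$ back to dense subsets of $\mathbb Q(A\cup B)$.
\end{proof}

\begin{proposition}\label{reduction}
Let $B$ be countable and strong, $R\free B$, and $r\in\PP(B)$. There is one condition $\bar r\in\PP(R)$ that is an $A$-reduction of $r$ for all closed $A$ such that $A\cap B=R$ and $A\cup B$ is countable and strong.
\end{proposition}

Write $(*_k)$ for this statement restricted to $B\sub\A\res k$. Taking $A=R$, and then using Lemma \ref{product}, we see that $(*_k)$ has two consequences:
\begin{itemize}
\item[(C1)] $\PP(R)$ is complete in $\PP$ for every countable strong $R\sub\A\res k$;
\item[(C2)] if $A$, $B$ and $A\cup B$ are countable strong subsets of $\A\res k$, then $G(A)$ and $G(B)$ are mutually generic over $W[G(A\cap B)]$.
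\end{itemize}
The induction needs one more consequence.

\begin{lemma}\label{fresh}
Assume $(*_j)$ and let $e$ be an active edge of stage $j$. The following are forced.
\begin{enumerate}
\item If $R$ is countable and strong, $j\in R$ and $e\notin R$, then each $y_{e,I}$ is Cohen over $W[G(R\res j)]$.
\item If $e'\neq e$ is active of stage $j$, then $y_{e,I}\neq y_{e',I'}$ for all $I,I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $R\free R\cup C\cup\{e\}$ is a step (F2) between countable strong sets, with $R\cap C\sub T\in\T_e$. By (A3), $R_0=R\cap T$ is strong and $y_{e,I}$ is Cohen over $W[G(R_0)]$. Let $A=R\res j$ and $B=C\cup R_0$. Then $A\cap B=R_0$, and $A\cup B=(R\cup C\cup\{e\})\res j$ is strong. From $R_0\free A$ we get $B\free A\cup B$, so $B$ is strong too. Since $y_{e,I}\in W[G(B)]$, (C2) applies.

In general, take a countable strong $D\supseteq R\cup\{e\}$ and a chain of steps from $R\res(j+1)$ to $D\res(j+1)$. All its terms are strong. The vertex $j$ is present from the start and no larger stage occurs, so an edge of stage $j$ can only enter as the distinguished edge of a step (F2). Apply the previous paragraph to the step at which $e$ enters.

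(2) Take such a chain, starting from a set given by (A4) and reaching both edges. They enter at different steps, say $e'$ first. The term just before $e$ enters contains $b_{e'}$, and we apply (1) to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
We prove $(*_k)$ by induction on $k$ and, for fixed $k$, by induction on the definition of $R\free B$. Below, $A$ is any set as in the statement.

\emph{Rule (F1).} Say $B=R\cup\{j\}\cup F$. Let $\bar r=r\res R$. Since $j\notin A$, any $p\leq\bar r$ in $\PP(A)$ becomes an extension of $r$ once we add to it the value $r(j)$, if there is one.

\emph{Rule (F3).} Let $(R_i)_{i\leq\delta}$ be the chain. By Lemma \ref{free}(1), $A\cup R_i\free A\cup B$, so all the sets $R_i$ and $A\cup R_i$ are strong. We prove the statement for $R\free R_i$ by induction on $i$. Limit steps are trivial, as supports are finite. Given $r\in\PP(R_{i+1})$, reduce it to $r'\in\PP(R_i)$, and then reduce $r'$ to $\bar r\in\PP(R)$. Any $p\leq\bar r$ in $\PP(A)$ has a common extension with $r'$ in $\PP(A\cup R_i)$, and this extension is compatible with $r$.

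\emph{Rule (F2).} Say $B=R\cup C\cup\{e\}$, with $e$ of stage $j<k$. Let $R'=R\res j$, $B'=B\res j$ and $A'=A\res j$. Then $R'\free B'$, $A'\cap B'=R'$, and $A'\cup B'$ is strong. So $(*_j)$ assigns to each $t\in\PP(B')$ a reduction $\bar t\in\PP(R')$, which does not depend on $A$.

If $e$ does not occur in $r$, let $\bar r$ be $\overline{r\res j}$ followed by the values of $r$ at the vertices $\geq j$. Given $p\leq\bar r$ in $\PP(A)$, replace $p\res j$ by a common extension of $p\res j$ and $r\res j$. The result extends $p$ and $r$.

Suppose now that $r(j)=(O,s,u,w)$ and $(e,I)\in s$. By (a) there is only one such $I$. By symmetry, assume that $e$ is positive. Write $x=x_e$, $y=y_{e,I}$ and $s_0=s\setminus\{(e,I)\}$. Note that $x\in W[G(R')]$. By (A2) and Lemma \ref{fresh}, it is forced that
\begin{quote}
$(\ddagger)$ apart from $e$, at most one active edge of stage $j$ has a pair with first coordinate $x$, and such an edge is negative and belongs to $R$.
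\end{quote}

We first define $\bar r$. Take a generic $G_j$ containing $r\res j$. In $W[G(R')]$, call $J\in\I$ \emph{possible} if $\dot y\in J$ is read by some extension of $r\res j$ in $\PP(B')$ that is compatible with all elements of $G(R')$. The union of the impossible intervals is an open set that omits $y$. By Lemma \ref{fresh}, $y$ is Cohen over $W[G(R')]$, so it is not on the boundary of this set. Hence there is $J\in\I$ containing $y$, all of whose subintervals in $\I$ are possible.

If $e'$ is the exceptional edge in $(\ddagger)$, then $x_{e'}\in W[G(R')]$, so $x_{e'}\neq y$. Shrinking $J$, we may thus assume that no active edge of stage $j$ in $R$ has a pair in $\{x\}\times J$.

Some $h\in O$ passes through the pairs of $s$, and so $h(x)=y$. Choose $O'\in\mathcal O$ and $J_0\in\I$ such that $h\in O'\sub O$, $x\in J_0$, and $g[J_0]\sub J$ for all $g\in O'$. Choose $r_0\in G(R')$ extending $r\res R'$ such that:
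\begin{itemize}
\item $r_0$ reads $\dot x\in J_0$, and reads $O'$-admissible boxes for $s_0$;
\item $r_0$ forces that all subintervals of $J$ in $\I$ are possible;
\item $r_0$ forces that no active edge of stage $j$ in $R$ has a pair in $\{\dot x\}\times J$.
\end{itemize}
Let $\bar r$ be $r_0$, followed by $(O',s_0,u,w)$ at $j$, followed by the values of $r$ above $j$. Then $\bar r\in\PP(R)$ and $\bar r\leq r\res R$.

Now let $p\leq\bar r$ be in $\PP(A)$, with $p(j)=(O_1,s_1,u_1,w_1)$. Take a new generic $G_j$, containing $p\res j$, and $h\in O_1$ passing through the pairs of $s_1$. Then $h(x)\in J$. The edge $e$ does not occur in $s_1$, since $e\notin A$. So by $(\ddagger)$ and the choice of $r_0$, no pair of $s_1$ has first coordinate $x$. By Lemma \ref{interpolation}, there are $O_1$-admissible boxes around the pairs of $s_1$ and the point $(x,h(x))$, the last box being $J_1\times J_2$ with $J_2\sub J$.

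As $J_2$ is possible, some $t_0\leq r\res j$ in $\PP(B')$ reads $\dot y\in J_2$ and is compatible with all elements of $G(R')$. Every member of $\PP(R')$ compatible with $t_0$ is extended by $\bar t$ for some $t\leq t_0$ in $\PP(B')$. By genericity there is such a $t$ with $\bar t\in G(R')$. Take $p'\in G(A')$ that extends $p\res j$ and $\bar t$, and reads the chosen boxes for $s_1$ as well as $\dot x\in J_1$. Since $\bar t$ is an $A'$-reduction, $p'$ and $t$ have a common extension $q'\in\PP_j$.

This $q'$ reads $O_1$-admissible boxes for $s_1\cup\{(e,I)\}$. So $q'$, followed by $(O_1,s_1\cup\{(e,I)\},u_1,w_1)$ at $j$, followed by the values of $p$ above $j$, is a condition. It extends both $p$ and $r$.
\end{proof}

\begin{corollary}\label{ccc}
$\PP$ is ccc.
\end{corollary}

\begin{proof}
Two conditions that differ only in their components $w$ are compatible. So $\PP(R)$ is ccc for countable closed $R$. Let $\mathcal X$ be a maximal antichain of $\PP$, and let $R$ be countable and strong. By (C1), densely many $t\in\PP(R)$ have the property that all their extensions in $\PP(R)$ are compatible with one fixed member of $\mathcal X$. Taking a maximal antichain of such $t$, we find a countable $\mathcal X_R\sub\mathcal X$ such that each member of $\PP(R)$ is compatible with a member of $\mathcal X_R$.

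By Proposition \ref{strong}(3) there is an increasing sequence of countable strong sets $R_n$, with strong union $R$, such that $\mathcal X_{R_n}\sub\PP(R_{n+1})$. Any $p\in\PP$ has a reduction to $\PP(R)$. This reduction lies in some $\PP(R_n)$, so it is compatible in $\PP(R)$ with a member of $\mathcal X_{R_n}$. That member is then compatible with $p$. Hence $\mathcal X=\bigcup_n\mathcal X_{R_n}$.
\end{proof}

\subsection{The generic objects}

\begin{lemma}\label{generic}
The following hold in $W[G]$.
\begin{enumerate}
\item Each vertex $k\in\A$ yields a function $h_k\in H$ with this property: if $e$ is an active edge of stage $k$, then the point $(x_e,h_k(x_e))$ for $e$ positive, or $(h_k^{-1}(x_e),x_e)$ for $e$ negative, is a pair of some active edge of stage $k$.
\item If $k\in\A$ and no edge of stage $k$ is active, then $h_k(0)$ is Cohen over $W[G_k]$.
\item If $R$ is countable and strong, the reals that are Cohen over $W[G(R)]$ form a comeagre set.
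\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a complete metric on $H$. By Fact \ref{basic}, it is dense to replace the set $O$ at $k$ by one of small diameter with closure inside $O$. So the sets $O$ occurring at $k$ in $G$ shrink to a single $h_k$. This function passes through the pairs of every $s$ occurring at $k$ in $G$, since the set of functions doing so is closed and meets all these sets $O$.

Let $e$ be positive and consider a value $(O,s,u,w)$ at $k$. In $W[G_k]$, if $x_e$ is not the first coordinate of a pair of $s$, then the values at $x_e$ of the members of $O$ passing through these pairs form a non-empty open set. It contains some $I\in\I$, hence $y_{e,I}$, and so $(e,I)$ can be added to $s$. Negative edges are symmetric.

(2) Here $h_k$ is Cohen generic in $H$ over $W[G_k]$, and evaluation at $0$ is continuous and open.

(3) Take $k\in\A$ with $m_k=R$, and let $u$ be the union of the third components at $k$ in $G$. By density $u$ is total, so each $U_n=\bigcup_{J\in\I}u(n,J)$ is dense open. Every dense open set $U$ coded in $W[G(R)]$ has a name $\dot U$ supported in $R$. It is dense to put $(n,\dot U)$ into $w$ for some unused $n$, and then $U_n\sub U$. So $\bigcap_nU_n$ consists of Cohen reals over $W[G(R)]$.
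\end{proof}

\section{Making the $\lambda$-Baire sets isomorphic}\label{proof}

\subsection{Large sets}
Let $\nu<\theta$ be uncountable regular and $c\in\Sp_\nu$. Fix in $W$ a family $\mathcal R(c)$ of fewer than $\nu$ countable strong sets such that every countable subset of any $c(\mu)\cap\A$ is contained in one of them. If $\nu=\aleph_1$, one set is enough. If $\nu>\aleph_1$, such a family exists because $c$ has fewer than $\nu$ distinct levels, and $c(\mu)$ has at most $\max(\mu,\aleph_1)<\nu$ countable subsets.

For $j\leq\theta$, call a real \emph{$(c,j)$-generic} if it is Cohen over $W[G(R\res j)]$ for all $R\in\mathcal R(c)$. Call a set $X$ \emph{$\lambda$-large at $j$} if, for all uncountable regular $\nu\leq\lambda$ and all $c\in\Sp_\nu$, the $(c,j)$-generic elements of $X$ are dense in $\R$. For $X\in W[G_j]$ this is absolute between $W[G_j]$ and $W[G]$. Lemma \ref{generic}(3) gives the following.

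\begin{fact}\label{large}
In $W[G]$, for uncountable $\lambda<\theta$, every $\lambda$-Baire set is $\lambda$-large at every $j\leq\theta$.
\end{fact}

\subsection{Choosing the active edges}
Enumerate $H(\theta)$ in $W$ as $(\tau_i)_{i<\theta}$, with each element occurring $\theta$ times. We activate edges by recursion on $i<\theta$, preserving (A1)--(A4). In particular, the forcing determined by the edges activated so far is always ccc, so that every real has a name of the required kind.

At step $i$, take $j\geq i$ above the stages of all edges activated so far. We act only if, for some uncountable cardinal $\lambda<\theta$, $\tau_i$ is a couple of $\lambda$-sequences of $\PP_j$-names for reals, forced to enumerate without repetitions two sets $X$ and $Y$ that are $\lambda$-large at $j$.

Merge the two sequences into one, $(\dot x_\alpha)_{\alpha<\lambda}$. Call $\alpha$ positive if it comes from the enumeration of $X$, and negative otherwise. Let $a_\alpha$ be a countable set supporting $\dot x_\alpha$. For $c\in\Sp_{\lambda(\alpha)}$ and $I\in\I$, choose a $\PP_j$-name $\dot y_{\alpha,c,I}$ for a $(c,j)$-generic real, which is in $Y\cap I$ if $\alpha$ is positive and in $X\cap I$ if $\alpha$ is negative. Let $\Phi(\alpha,c)$ be a countable set supporting these names for all $I$.

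Take $k$ as in Proposition \ref{edges}, so large that some vertex of $\A$ lies in $[j,k)$. For each $\alpha<\lambda$, activate one edge $e$ given by item (2) of that proposition, say with witness $c$. Give it the sign of $\alpha$, and set $\dot x_e=\dot x_\alpha$ and $\dot y_{e,I}=\dot y_{\alpha,c,I}$.

Only the genericity clause of (A3) needs checking. Let $R$ be a countable strong subset of a level of $c$. We know that $y_{e,I}\in W[G_j]$ is Cohen over $W[G(R\res j)]$. Consider the forcing as it stood before this step; it has the same $\PP_k$, and no active edge of stage $\geq j$. Let $A=\A\res j$. By Fact \ref{basic}(1), restriction to $A\cup R$ is a reduction to $\PP(A\cup R)$, which is therefore complete. For the same reason, $r\res j$ is an $A$-reduction of each $r\in\PP(R)$. By Lemma \ref{product}, $y_{e,I}$ is Cohen over $W[G(R)]$.

\subsection{The final model}

\begin{proof}[Proof of Theorem \ref{main}]
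Let $G$ be generic over $W$ for the resulting $\PP$. By Proposition \ref{cardinals} and Corollary \ref{ccc}, cofinalities are preserved and $2^{\aleph_0}\leq\theta$. Every set of fewer than $\theta$ reals belongs to some $W[G_j]$ with $j<\theta$. By Lemma \ref{generic}(2) there is a Cohen real over each of these models. So $2^{\aleph_0}=\theta$ and $\R$ is $\theta$-Baire.

(1) It is enough to treat regular $\lambda$, since for singular $\lambda$ we can then take the union of $\nu_i$-Baire subsets of cardinality $\nu_i$. Let $\dot Y$ name a $\lambda$-Baire set. Mixing with a name for $\R$, we may assume that this is forced by all conditions. By Fact \ref{large}, for $c\in\Sp_\lambda$ and $I\in\I$ there is a name $\dot y_{c,I}$ for a $(c,\theta)$-generic member of $Y\cap I$. Let $\Phi(c)$ be a countable set supporting these names for all $I$, and take $Z$ from Proposition \ref{reflect}.

We check that $Y'=\{y_{c,I}\mid c\in Z,\ I\in\I\}$ is $\lambda$-Baire. Given fewer than $\lambda$ dense open sets, there is in $W$ a family $\mathcal F$ of fewer than $\lambda$ countable sets supporting names for them. Take $c\in Z$ for $\mathcal F$ as in Proposition \ref{reflect}. For $a\in\mathcal F$ and the corresponding $A$ and $B$, the real $y_{c,I}\in W[G(B)]$ is Cohen over $W[G(A\cap B)]$. By (C2) it is Cohen over $W[G(A)]$. So $y_{c,I}\in Y'\cap I$ belongs to all the given dense open sets. Finally $|Y'|\leq\lambda$, and hence $|Y'|=\lambda$.

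(2) Let $X$ and $Y$ be $\lambda$-Baire of cardinality $\lambda$. By (1) and mixing, they have enumerations without repetitions whose names are forced by all conditions to enumerate $\lambda$-Baire sets in this way. For all large $j$ these are $\PP_j$-names and, by Fact \ref{large}, $\PP_j$ forces both sets to be $\lambda$-large at $j$. So they were treated at some step, with some vertex $k$. All pairs of active edges of stage $k$ lie in $X\times Y$. By Lemma \ref{generic}(1), $h_k[X]\sub Y$ and $h_k^{-1}[Y]\sub X$.
\end{proof}

\section{Looking at the consequences}\label{applications}

\subsection{Universal and strongly surjective orders}

\begin{proof}[Proof of Corollary \ref{cone}]
Let $U_\lambda$ be any $\lambda$-Baire set of cardinality $\lambda$. It is unique up to isomorphism, by Theorem \ref{main} or, for $\lambda=\aleph_0$, by Cantor's theorem. Supersets of a $\lambda$-Baire set are $\lambda$-Baire. This gives (1), and shows that $L\sub L\cup U_\lambda$ embeds into $U_\lambda$.

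For the epimorphism we adapt a construction from \cite[Section 5.2]{CCM}. Take a countable $M\sub L$ that contains the extrema of $L$, if any, and meets $[l,l']$ whenever $l<l'$ are in $L$. Let $K=\sum_{l\in L}K_l$, where $K_l$ is a copy of $\R$ for $l\in M$ and a singleton otherwise. Between any two points of $K$ lies an interval of some $K_l$ with $l\in M$. So $K$ is dense and separable, and it has no endpoints. We may therefore identify its completion with $\R$. The sets $K_l$, for $l\in M$, become open intervals with dense union.

Let $X$ consist of $U_\lambda\cap\bigcup_{l\in M}K_l$ together with one point of each $K_l$, $l\in L$. Then $X$ is $\lambda$-Baire of cardinality $\lambda$, so it is isomorphic to $U_\lambda$. Sending $X\cap K_l$ to $l$ defines an epimorphism from $X$ onto $L$.
\end{proof}

\subsection{Universal sets for entire functions}
Following \cite{SW}, a set $Y\sub\C$ with $|Y|<2^{\aleph_0}$ is \emph{universal} if every $X\sub\C$ with $|X|<2^{\aleph_0}$ is mapped into $Y$ by a non-constant entire function. Schilhan and Weinert show that this forces the continuum to be a successor cardinal. Such sets exist under CH, by an argument of Erd\H{o}s, and consistently when $2^{\aleph_0}=\aleph_2$; see \cite{SW}. Our construction gives all the other successor values.

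\begin{theorem}
Assume GCH and let $\lambda$ be uncountable. There is a cofinality preserving extension in which $2^{\aleph_0}=\lambda^+$ and there is a universal set for entire functions.
\end{theorem}

\begin{proof}
Let $\theta=\lambda^+$. Repeat Sections \ref{functions} and \ref{proof} with $\C$ in place of $\R$, with rational discs in place of intervals, and with $H$ the Polish space of non-constant entire functions. Activate positive edges only. Lemma \ref{interpolation} remains true, apart from the statement on inverses, by adding a Lagrange polynomial. Those sections do not use the order of $\R$, and they use inverses only for negative edges.

We obtain a $\lambda$-Baire $Y\sub\C$ of cardinality $\lambda$ and, for each $\lambda$-Baire $X\sub\C$ of cardinality $\lambda$, some $h\in H$ with $h[X]\sub Y$. For an arbitrary $X$ of size at most $\lambda$, apply this to $X\cup Y$.
\end{proof}

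\subsection{Some open directions}
The proof of Proposition \ref{reduction} rests on the fact that the possible values of a Cohen real fill an interval. It says nothing about target sets that are meagre in every perfect set, and Baumgartner's axiom has to deal with these as well.

\begin{question}
Is it consistent, with the continuum arbitrarily large, that $\mathrm{BA}_\lambda$ holds for every $\lambda<2^{\aleph_0}$?
\end{question}

In our model there are non-meagre sets of cardinality $\aleph_1$. Theorem \ref{shelah} thus suggests a second generalization, which remains open.

\begin{question}
Let $\lambda\geq\aleph_2$ be regular. Is it consistent that the least cardinality of a non-meagre set is $\lambda$, and that all everywhere non-meagre sets of cardinality $\lambda$ are isomorphic?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJZ} B. Balcar, T. Jech and J. Zapletal, Semi-Cohen Boolean algebras, \emph{Ann. Pure Appl. Logic} 87 (1997), 187--208.

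\bibitem{BS} K. F. Barth and W. J. Schneider, Entire functions mapping countable dense subsets of the reals onto each other monotonically, \emph{J. London Math. Soc.} (2) 2 (1970), 620--626.

\bibitem{B73} J. E. Baumgartner, All $\aleph_1$-dense sets of reals can be isomorphic, \emph{Fund. Math.} 79 (1973), 101--106.

\bibitem{B76} J. E. Baumgartner, Almost-disjoint sets, the dense set problem and the partition calculus, \emph{Ann. Math. Logic} 9 (1976), 401--439.

\bibitem{Bu} M. R. Burke, Entire functions mapping uncountable dense sets of reals onto each other monotonically, \emph{Trans. Amer. Math. Soc.} 361 (2009), 2871--2911.

\bibitem{BM} M. R. Burke and A. W. Miller, Models in which every nonmeager set is nonmeager in a nowhere dense Cantor set, \emph{Canad. J. Math.} 57 (2005), 1139--1154.

\bibitem{CCM} R. Camerlo, R. Carroy and A. Marcone, Linear orders: when embeddability and epimorphism agree, \emph{J. Math. Log.} 19 (2019), 1950003.

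\bibitem{Hr} E. Hrushovski, A new strongly minimal set, \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.

\bibitem{KS} M. Kojman and S. Shelah, Nonexistence of universal orders in many cardinals, \emph{J. Symbolic Logic} 57 (1992), 875--891.

\bibitem{Kr} J. Krueger, Combinatorial properties related to the higher Baumgartner's axiom, arXiv:2603.20905 (2026).

\bibitem{MT} J. T. Moore and S. Todorcevic, Baumgartner's isomorphism problem for $\aleph_2$-dense suborders of $\R$, \emph{Arch. Math. Logic} 56 (2017), 1105--1114.

\bibitem{PM} L. Polymeris and C. Martinez-Ranero, The class of Aronszajn lines under epimorphisms, arXiv:2503.13728 (2025).

\bibitem{SW} J. Schilhan and T. Weinert, Wetzel families and the continuum, arXiv:2310.19473 (2023).

\bibitem{Sh80} S. Shelah, Independence results, \emph{J. Symbolic Logic} 45 (1980), 563--573.

\bibitem{Sh90} S. Shelah, Universal graphs without instances of CH: revisited, \emph{Israel J. Math.} 70 (1990), 69--81.

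\bibitem{So} D. T. Soukup, Uncountable strongly surjective linear orders, \emph{Order} 36 (2019), 43--64.

\end{thebibliography}

\end{document}
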